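\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\F}{{\bf F}}
\newcommand{\WW}{{\mathbb W}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\tor}{{\rm tor}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\begin{document}

\title{The intersection of an optimal elliptic curve\\ with the cuspidal subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A\subseteq J_0(N)$ be an optimal elliptic curve of arbitrary conductor~$N$, let $C$ be the cuspidal subgroup, and let $K$ be the field of definition of the cusps. We prove that $A\cap C=A(K)_\tor$ outside an explicit list of cases, in which the index is $2$ or~$3$. In particular, a prime~$r$ divides the order of $A\cap C$ if and only if $A[r]$ is not absolutely irreducible.
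\end{abstract}

\section{Introduction}

Fix an elliptic curve $A'$ over~$\Q$, with no restriction on its conductor~$N$. Write $A$ for the optimal curve isogenous to it and $\Delta$ for the minimal discriminant of~$A$. We embed $A$ in $J_0(N)$ by pulling back along the modular parametrization $\pi:X_0(N)\to A$. The differences of cusps generate the {\em cuspidal subgroup} $C$ of~$J_0(N)$, which is finite. If $h$ is the largest integer with $h^2\mid N$, then the cusps are defined over $K=\Q(\mu_h)$, and so $A\cap C\subseteq A(K)_\tor$.

Suppose for a moment that $N$ is square free and that $r\nmid 6N$ is a prime. Agashe~\cite{Ag} showed that $r$ divides $|A\cap C|$ if it divides $|A(\Q)_\tor|$, and that $r$ divides $|C|$ if it divides $|A'(\Q)_\tor|$. The first statement is now a special case of the inclusion $J_0(N)(\Q)_\tor\subseteq C$. After work of Mazur~\cite{Maz}, Ohta~\cite{Oh}, Yoo~\cite{Yoo} and others, this inclusion was proved for all~$N$ by Najman, Nie, Wei, Zhu and Zou~\cite[Thm.~1.1]{N+}, who also report a proof announced by Laurent.

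When $K\neq\Q$, rational torsion accounts for only part of $A\cap C$, and it need not detect the torsion of~$A'$. For example, the class 90C of~\cite{Cre} contains a curve with a rational point of order~$3$, but its optimal curve has no such point. Over the field generated by~$C$, Ren~\cite{Ren} showed that the $r$-primary torsion of~$J_0(N)$ is cuspidal when $r\nmid 6N\varphi(h)$. Analogues for other modular curves, again with some primes excluded, are in~\cite[Thm.~1.7]{N+} and~\cite{Lup}. For square free~$N$, reducibility of residual representations is related to~$C$ in~\cite{YooE} and~\cite{AW}. Our main result determines $A\cap C$ for every~$A$.

\begin{thm}\label{thm:main}
We have $A\cap C=A(K)_\tor$ except in the following mutually exclusive cases. The index is $3$ in case~(i) and $2$ in the other cases.

(i) $A$ is the curve $y^2+3(n+1)xy+(3n^2+3n+1)y=x^3$, where $n\equiv1\bmod3$, no prime factor of~$n$ is $1\bmod 3$, and $3n^2+3n+1$ is a prime power. The $3$-primary part of $A\cap C$ is then $A(\Q)[3]$.

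(ii) $16\mid N$, and $A$ is either $y^2=x(x+1)(x+5)$ or $y^2=x((x+a)^2+c^2)$, where $a\in\Z$, $c\in\{1,2\}$, and $a^2+c^2$ is a prime power that is $5\bmod8$. The $2$-primary part of $A\cap C$ is then $A(\Q)[2]$.

(iii) $\ord_2N=\ord_2\Delta=4$ and $A(K)$ has a point of order~$8$. The $2$-primary part is then $A(K)[4]$.

(iv) $\ord_2N=\ord_2\Delta=6$ and $A[4]\subseteq A(K)$. The $2$-primary part is then $\{P\in A[4]:2P\in A(\Q)\}$.

(v) $\ord_2N=\ord_2\Delta=7$ and $A[2]\subseteq A(K)$. The $2$-primary part is then $A(\Q)[2]$.
\end{thm}

Each case occurs among the optimal curves of~\cite{Cre}. Taking $n=1$ in~(i) gives conductor~$189$, and both optimal curves of conductor~$80$ fall under~(ii). The curves $y^2=x(x^2-3x+9)$, $y^2=x^3+9x$ and $y^2=x(x^2+2x+3)$, of conductors $144$, $576$ and~$384$, fall under (iii), (iv) and~(v) respectively.

The following consequence contains both parts of Agashe's theorem. It has no hypothesis on $N$ or~$r$, it replaces $C$ by $A\cap C$ in the second part, and it includes a converse.

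\begin{cor}\label{cor:primes}
A prime $r$ divides $|A\cap C|$ if and only if $A'[r]$ is not absolutely irreducible. In particular, every prime dividing $|A'(\Q)_\tor|$ divides $|A\cap C|$.
\end{cor}

Much of the argument applies to the whole new subvariety $B$ of~$J_0(N)$. There we obtain the following bound, though not a list of exceptions.

\begin{thm}\label{thm:new}
Let $p$ be any prime and let $P\in B(K)$ have $p$-power order. Then $pP\in C$. Suppose moreover that $\Q(P)$ is at most tamely ramified at~$p$, as is always the case if $p^4\nmid N$. Then $P\in C$, except possibly when $p$ is odd and $h$ is a positive power of~$p$.
\end{thm}

To a torsion point we attach a root of a modular function. The Hecke relations show that its product expansion is governed by finitely many Witt vectors, and we find exactly which vectors come from modular units on~$X_0(N)$. This condition gives cases (iii)--(v). When it holds, the only remaining obstruction is a Dirichlet character. We compute it from the images of the cusps in the component groups of~$A$, and this gives (i) and~(ii). The plan of comparing product expansions by means of the Eichler--Shimura relation and the unbounded denominators theorem is that of~\cite{N+}, which builds on~\cite{CLN} and on an idea of Yin.

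We use three recent results. The first is the unbounded denominators theorem \cite[Thm.~1.0.1 and Rem.~6.3.1]{CDT}: a modular form for a finite index subgroup of ${\rm SL}_2(\Z)$ whose Fourier coefficients are algebraic integers is modular for a congruence subgroup. The second is~\cite[Thms.~1.1 and~1.2]{CLN}: the Manin constant of~$A$ is $\pm1$, and the $X_1(N)$-optimal curve admits an isogeny to each curve in its class that is \'etale on N\'eron models. The third is the inclusion $J_0(N)(\Q)_\tor\subseteq C$, which we need only for square free~$N$.

Section~\ref{sec:units} treats modular units and their characters, and Section~\ref{sec:witt} treats product expansions. Section~\ref{sec:local} contains the local computations on~$A$. The results above are deduced in Section~\ref{sec:proof}. Notation carries over from each section to the next.

\section{Certain modular units and their characters}\label{sec:units}

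Fix a prime~$p$, and put $q=e^{2\pi i\tau}$. A {\em modular function} will be a nonzero modular function for some congruence subgroup, with algebraic Fourier coefficients. A {\em root of level~$N$} is a meromorphic function $\phi$ on the upper half plane, some power of which is a modular function on~$\Gamma_0(N)$. It transforms under $\Gamma_0(N)$ by a character of finite order, whose $p$-primary part we call~$\chi_\phi$. A root with no zeros or poles in the upper half plane is a {\em unit}. Let $\cU$ be the group of the $\chi_u$, for $u$ a unit of level~$N$.

If $P\in J_0(N)$ has $p$-power order~$n$ and is the class of a divisor~$D$, let $\phi_P$ be an $n$-th root of a function with divisor~$nD$, and let $\chi_P$ be its character. Then $P\in C$ if and only if $\chi_P\in\cU$.

Let $\cH$ be the group of meromorphic functions $\phi$ such that $\phi^{p^j}$ is a modular function for some~$j$, taken modulo modular functions. The group ${\rm GL}_2^+(\Q)$ acts on~$\cH$. We say that $P$ is {\em of unit type} if the class of $\phi_P$ in~$\cH$ contains a unit of level~$N$. Points of~$C$ are of unit type.

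Consider the group of series in $1+q^{1/m}(L\otimes\Q_p)[[q^{1/m}]]$, as $m$ and the number field~$L$ vary. Let $\cQ$ be its quotient by the subgroup of ratios of two series with bounded coefficients. Dividing the expansion of~$\phi$ by its leading term defines a homomorphism $\Theta:\cH\to\cQ$.

\begin{lem}\label{lem:ubd}
The map $\Theta$ is injective. For $R=\cO_L\otimes\Z_p$, the group $(1+qR[[q]])\otimes\Q_p/\Z_p$ embeds in~$\cQ$, and it contains $\Theta(\phi_P)$ if $P$ is defined over~$L$.
\end{lem}
\begin{proof}
Let $g=\phi^n$ be a modular function, with $n$ a power of~$p$, and let $v$ be a finite place of its coefficient field. By the theory of the Tate curve, the zeros and poles of~$g$ in the punctured $v$-adic open unit disc have multiplicities divisible by~$n$. By Weierstrass preparation, the normalized expansion of~$g$ is the $n$-th power of a rational function times an integral series with constant term~$1$. Taking $v\mid p$ gives the last assertion. The embedding follows from the normality of $\cO_v[[q^{1/m}]]$.

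Now let $\Theta(\phi)=0$. After multiplying by a polynomial in the $j$-invariant, we may assume that $\phi$ is holomorphic, so that $g$ has bounded denominators. Then $\phi$ is bounded at the places over~$p$, by normality. By the previous paragraph, it is bounded at all other places and integral at almost all of them. Applying~\cite{CDT} to $\phi$ times a power of~$\eta^{24}$, we find that $\phi$ is a modular function.
\end{proof}

For a root of unity $\zeta$ of order~$m$, put
$$u_\zeta=q^{*}\prod_{a\geq1,\ (a,m)=1}(1-\zeta^{1/a}q^a),$$
where $1/a$ is taken modulo~$m$. The power $q^*$ is chosen so that $u_1=\eta$ and so that, for $m>1$ and $\zeta=e^{2\pi ic/m}$, the function $u_\zeta^2$ is a constant times the product of the Siegel functions $g_{(x/m,\,y/m)}(m\tau)$ over the residues $x,y$ with $xy\equiv c\bmod m$ (see~\cite[Ch.~2]{KL}). The group $\Gamma_0(m^2)$ permutes these factors up to roots of unity. Hence for $m>1$, $u_\zeta$ is a unit of level~$m^2$. It is also a modular function: it is an eta quotient if $m=2$, and the product over the pairs $\pm(x,y)$ if $m>2$. Similar units appear in~\cite{GYYY}.

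\begin{lem}\label{lem:span}
Up to constants, the units of level~$N$ are the weight zero products of rational powers of the $u_\zeta(d\tau)$, where $dm^2\mid N$ and $m$ is the order of~$\zeta$.
\end{lem}
\begin{proof}
Let $\psi$ be a primitive character modulo~$m$. By Gauss sums, the series $\sum_{a,b}a\psi(a)\overline\psi(b)q^{abd}$ is, up to its constant term, a linear combination of logarithmic derivatives of the $u_\zeta(d\tau)$. So the logarithmic derivatives of our products span the weight two Eisenstein space on~$\Gamma_0(N)$. Its dimension is the rank of the group of degree zero cuspidal divisors.
\end{proof}

We regard a Dirichlet character $\psi=\prod_\ell\psi_\ell$ modulo~$N$ as a character of $\Gamma_0(N)$ through the lower right entry. A {\em congruence character} is a character whose kernel is a congruence subgroup. Eta quotients will have weight zero and integer exponents.

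\begin{lem}\label{lem:cong}
If $p^2\mid N$, then every congruence character $\chi$ of $\Gamma_0(N)$ of $p$-power order equals $\chi_v\psi$ for an eta quotient~$v$ of level~$N$ and a Dirichlet character~$\psi$.
\end{lem}
\begin{proof}
Extend $\chi$ to the closure of $\Gamma_0(N)$ in ${\rm SL}_2(\widehat\Z)$. Conjugation by diagonal matrices shows that its values on $\smat1101$ and $\smat10N1$ are $24$-th roots of unity. Multiplied by~$24$, the orders at $(\infty,0)$ of $\eta(\tau)/\eta(p\tau)$ and $\eta(N\tau)/\eta(N\tau/p)$ are $(1-p,N-N/p)$ and $(N-N/p,1-p)$. These vectors span~$\Z_p^2$, so we may choose $v$ with $\chi/\chi_v$ trivial on both matrices. The two matrices topologically generate the closure of~$\Gamma_1(N)$.
\end{proof}

For a place $\lambda$ of $\overline\Q$ over a prime~$\ell$, let $v_\lambda$ be the Gauss valuation of $q$-expansions, with $v_\lambda(\ell)=1$. We extend it to roots by taking powers. We shall use the following standard consequence of the irreducibility of modular curves of level prime to~$\ell$ in characteristic~$\ell$:
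\begin{quote}
$(*)$ If $\ell\nmid m$, then $\Gamma_0(\ell^j)$ preserves $v_\lambda$ on modular functions for $\Gamma_0(\ell^j)\cap\Gamma(m)$. In particular, the Atkin--Lehner involutions $W_{\ell'}$ with $\ell'\neq\ell$ preserve~$v_\lambda$.
\end{quote}
Now let $\ell\,\|\,N$ and $\ell\neq p$. For a root $\phi$ of level~$N$ with coefficients in a field unramified at~$\ell$, put
$$s_\lambda(\phi)=v_\lambda\big((\phi\circ W_\ell)/\phi\big)\in\Q/\Z_{(p)}.$$
This depends only on~$\chi_\phi$, so we also write $s_\lambda(\chi_\phi)$, and $s_\lambda(P)$ when $\phi=\phi_P$. A bar on a place or a point denotes complex conjugation. For $P\in J_0(N)(K)$ we have $s_{\bar\lambda}(P)=s_\lambda(\bar P)$.

\begin{lem}\label{lem:s}
(i) On $\cU$, the map $s_\lambda$ does not depend on the choice of $\lambda$ over~$\ell$.

(ii) Let $\Xi$ be $\eta^{2\kappa}$ times a root of level~$N/\ell$, with $\kappa\in\Q$. Then $s_\lambda(\Xi(\tau)/\Xi(\ell\tau))=\kappa$, and $s_\lambda(\Xi)=0$ if $\kappa=0$. In particular, $2s_\lambda$ vanishes on eta quotients.

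(iii) If $\psi$ is an even Dirichlet character of $p$-power order, then $s_\lambda(\psi)=-s_{\bar\lambda}(\psi)$, and this element has the same order as~$\psi_\ell$.

(iv) We have $s_\lambda(W_{\ell'}P)=s_\lambda(P)$ for $\ell'\neq\ell$, and $s_\lambda(U_pP)=p\,s_\lambda(P)$ if $p\mid N$.
\end{lem}
\begin{proof}
By~$(*)$, taking the norm of a modular unit~$g$ down to $X_0(\ell)$ multiplies the rational number $v_\lambda((g\circ W_\ell)/g)$ by the degree. The norm is a constant times a power of $\eta(\tau)/\eta(\ell\tau)$, which gives~(i). For~(ii), up to roots of unity $W_\ell$ sends $\Xi(\tau)/\Xi(\ell\tau)$ to $\ell^\kappa$ times its inverse, and it sends $\Xi(\tau)$ to $\Xi(\ell\tau)$ if $\kappa=0$.

For~(iii), choose a function $\phi$ on $X_1(N)$ with character~$\psi$ and coefficients in~$\Q(\psi)$. The coefficients of $\phi\circ W_\ell$ lie in $\Q(\psi)$ times the Gauss sum of~$\psi_\ell^{\pm1}$, so the assertion follows from Stickelberger's theorem. Part~(iv) follows from~$(*)$, since $W_\ell$ commutes with $W_{\ell'}$ and with the operator $\phi\mapsto\prod_{a\bmod p}\phi((\tau+a)/p)$, which multiplies $v_\lambda$ by~$p$.
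\end{proof}

\begin{prop}\label{prop:char}
Suppose $h>1$, and let $P\in B(K)[p^\infty]$ be of unit type. Then $P\notin C$ if and only if $h$ is a power of~$p$ and $s_\lambda(P)\neq s_{\bar\lambda}(P)$ for some $\lambda$ over a prime $\ell\,\|\,N$. Such a prime satisfies $\ell\equiv1\bmod 2p$.
\end{prop}
\begin{proof}
Write $\chi_P=\chi_u\chi$, with $u$ a unit and $\chi$ a congruence character.

Suppose first that a prime $\ell\neq p$ divides~$h$. Then $U_\ell P=0$, so $U_\ell\chi\in\cU$. The character $\chi$ depends only on the matrix modulo some $m$ prime to~$\ell$ and on the lower right entry modulo~$\ell$. Computing $U_\ell$ with representatives $\smat1a0\ell$ such that $m\mid a$, we see that $U_\ell\chi$ is $\chi^\ell$ composed with conjugation by $\smat100\ell$ modulo~$m$. Hence $\chi=U_\ell^j\chi$ for some $j\geq1$. Thus $\chi\in\cU$ and $P\in C$.

Now let $h$ be a power of~$p$. By Lemma~\ref{lem:cong}, we may assume that $\chi$ is an even Dirichlet character~$\psi$. It is the character of a function on $X_1(N)$ with coefficients in~$K$, so it takes values in~$K$, and $\psi^h=1$. By Lemma~\ref{lem:s}, $s_\lambda(P)=s_{\bar\lambda}(P)$ if and only if $\psi_\ell^2=1$, and this is necessary for $P\in C$. It remains to show that $\psi\in\cU$ if $\psi_\ell^2=1$ for all $\ell\neq p$.

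If $4\mid N$, then the even quadratic characters modulo~$N$ are the characters of the units $\vartheta(m\tau)/\vartheta(\tau)$ with $4m\mid N$, where $\vartheta=\sum_{n\in\Z} q^{n^2}$. The even characters of $p$-power order and conductor form a cyclic group at each level. So it suffices to find one of order~$h$ in~$\cU$ when $h>2$.

Take $\zeta=e^{2\pi i/h}$. Choose $\gamma\in\Gamma_0(h^2)$ close in ${\rm SL}_2(\widehat\Z)$ to ${\rm diag}(\delta^{-1},\delta)$, where $\delta$ is $1+h$ at~$p$ and $1$ elsewhere. For $b\in\Z^2$, the Klein forms satisfy ${\mathfrak k}_{a+b}=\pm e^{\pi i(a_1b_2-a_2b_1)}{\mathfrak k}_a$ \cite[Ch.~2, \S1]{KL}. Hence $\gamma$ multiplies each of the $\varphi(h)/2$ Siegel factors of~$u_\zeta$ by~$\pm\zeta$, and so it multiplies $u_\zeta$ by $\pm e^{\pi i(p-1)/p}$. It multiplies eta quotients by~$\pm1$. Applying Lemma~\ref{lem:cong} to $\chi_{u_\zeta}$ at level~$h^2$, we obtain a Dirichlet character modulo~$h^2$ in~$\cU$ whose value at $1+h$ has order~$p$ if $p$ is odd, and order~$4$ if $p=2$. This character has order~$h$.
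\end{proof}

\section{Some results on product expansions}\label{sec:witt}

Write $N=p^kM$ with $p\nmid M$. Let $h'$ be the prime to~$p$ part of~$h$, and let $M_1$ be the product of the primes that divide $M$ exactly once. Put $R_n=\Z[\mu_{p^nh'}]\otimes\Z_p$, and let $\sigma_a$ be the automorphism that raises roots of unity to the power~$a$.

Let $\WW(R_n)$ be the ring of $p$-typical Witt vectors, with Frobenius~$F$, Verschiebung~$V$ and Teichm\"uller map $[\,\cdot\,]$. For $g\in1+qR_n[[q]]$, write $-\log g=\sum b_mq^m/m$. For $p\nmid m$, let $\pr_m(g)\in\WW(R_n)$ be the vector with ghost components $(b_m,b_{mp},b_{mp^2},\dots)$. The maps $\pr_m$ identify $1+qR_n[[q]]$ with $\prod_{p\nmid m}\WW(R_n)$. The substitution $q\mapsto q^p$ corresponds to~$V$, the multiplicative operator $U_p$ corresponds to~$F$, and $\pr_m(g(q^d))=d\,\pr_{m/d}(g)$ for $p\nmid d$.

Put $\cM=\bigcup_n\WW(R_n)\otimes\Q_p/\Z_p$. Call an element of~$\cM$ {\em finite} if it is a finite sum of multiples of vectors $V^s[\zeta]$, with $\zeta$ a root of unity. The map $\zeta\mapsto[\zeta]$ on $\mu_{h'}$ extends linearly to~$R_0$, and we use the same brackets for the extension. We have
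\begin{equation}\label{eq:dist}
\sum_{\xi\in\mu_p}[\xi\zeta]=V[\zeta^p].
\end{equation}
Every vector has a unique expansion $\sum_sV^s\sum_a[c_{s,a}][\zeta_{p^n}^a]$, with $c_{s,a}\in R_0\otimes\Q_p/\Z_p$ and $0\leq a<\varphi(p^n)$. Rewriting by~(\ref{eq:dist}) lowers the order of~$\zeta$, so a vector is finite exactly when this expansion is finite.

For $\zeta\in\mu_{h'}$, put $\{\zeta\}=\sum_{s\geq0}V^s[\zeta^{1/p^s}]$. The {\em basic vectors} are of two kinds:
\begin{itemize}
\item $V^s\{\zeta\}$ with $\zeta\in\mu_{h'}$, which has {\em depth}~$s$;
\item $V^s[\zeta]$ with $\zeta\in\mu_{p^nh'}$ and $n$ minimal, which has depth $s+\max(1,2n)$.
\end{itemize}
Let $\cM_j\subseteq\cM$ be the image of the $\Q_p$-span of the basic vectors of depth at most~$j$.

For a Witt vector~$w$, define a series $E_1(w)$ by
$$\pr_m(E_1(w))=\sum_{ab=m}a\,\sigma_{b/a}(w)\quad\text{if }(m,h')=1,$$
and $\pr_m(E_1(w))=0$ otherwise. For a family $w=(w_d)_{d\mid M_1}$ in~$\cM$, put $E(w)=\prod_dE_1(w_d)(q^d)\in\cQ$. The map $E$ commutes with $F$ and~$V$. Since $\pr_d(E(w))-d\,w_d$ involves only the $w_{d'}$ with $d'<d$, the family $w$ can be recovered from~$E(w)$ by induction on~$d$.

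\begin{lem}\label{lem:hecke}
For $P\in B(K)[p^\infty]$, put $w(P)=\pr_1\Theta(\phi_P)$. Then $\Theta(\phi_P)=E(w)$, where $w_d=w(W_dP)$.
\end{lem}
\begin{proof}
The multiplicative Hecke operators act on the $b_m$ as they do on Fourier coefficients of weight two. Hence $\pr_m\Theta(\phi_P)=w(T_mP)$. Also, $w(\cdot)$ is additive and Galois equivariant.

On $B(K)[p^\infty]$ we have $U_\ell=0$ for $\ell\mid h'$, and $T_\ell=\sigma_\ell+\ell\sigma_\ell^{-1}$ for $\ell\nmid pN$ by Eichler--Shimura. For $\ell\mid M_1$ we have $U_\ell=-W_\ell$, and the toric reduction of~$B$ gives $(\sigma_\ell-U_\ell)(\sigma_\ell-\ell U_\ell)=0$. It follows that, as operators on this group,
\begin{equation}\label{eq:euler}
\sum_{p\nmid m}\frac{T_m}{m^s}=\prod_{\ell\mid M_1}(1+W_\ell\ell^{1-s})\prod_{\ell\nmid ph'}(1-\sigma_\ell\ell^{-s})^{-1}(1-\sigma_\ell^{-1}\ell^{1-s})^{-1}.
\end{equation}
Comparing coefficients gives the lemma.
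\end{proof}

\begin{prop}\label{prop:crit}
Let $\phi\in\cH$ be a root of level $p^{j'}M$ for some~$j'$, with $\Theta(\phi)=E(w)$. The class of~$\phi$ contains a unit of level $p^jM$ if and only if every $w_d$ lies in~$\cM_j$.
\end{prop}
\begin{proof}
Each $\pr_m(u_\zeta)$ is a combination of conjugates of $[\zeta]$ if $p$ divides the order of~$\zeta$, and of conjugates of $\{\zeta\}$ otherwise. So the condition is necessary, by Lemma~\ref{lem:span}.

Conversely, let $\Pi_\zeta$ be the product of the $1-\zeta^{1/a}q^a$ over all $a$ prime to $ph'$. By M\"obius inversion, it is a product of integer powers of the $u_{\zeta^{1/d}}(d\tau)$, with $d\mid ph'$ square free and prime to the order of~$\zeta$. Comparing logarithms gives
$$E_1([\zeta])=\prod_{d\mid h'}\Pi_{\zeta^d}(q^d)^{\mu(d)/d}.$$
The same formula gives $E_1(\{\zeta\})$ if $a$ runs over the integers prime to~$h'$. So for a basic vector $b$ of depth at most~$j$, the series $E_1(b)^{h'}$ is the normalized expansion of a product of integer powers of functions $u_\zeta(d\tau)$ with $dm^2\mid p^jh'^2$. This product has weight zero unless $h'=1$ and $b=V^s\{1\}$, in which case it is $\eta(p^s\tau)$.

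If all $w_d$ lie in~$\cM_j$, we thus obtain a product $v$ of level $p^jM$, with exponents in $\Z[1/p]$, whose expansion represents~$E(w)$. Let $\kappa\in\frac12\Z[1/p]$ be its weight. It suffices to show that $2\kappa\in\Z$, since then $v/\eta^{2\kappa}$ is a unit in the class of~$\phi$, by Lemma~\ref{lem:ubd}.

Choose a large prime $\ell\equiv-1\bmod2p$, and put $\Xi=v/\phi$. By Lemma~\ref{lem:ubd}, $\Xi(\tau)/\Xi(\ell\tau)$ is a modular function. We view it as a root of level $\ell p^nM$ with $n$ large. By Lemma~\ref{lem:cong}, its character is that of an eta quotient times a Dirichlet character~$\psi$, and $\psi_\ell^2=1$ by the choice of~$\ell$. Parts (ii) and (iii) of Lemma~\ref{lem:s} now give $2\kappa\in\Z_{(p)}$, as required.
\end{proof}

\begin{prop}\label{prop:tame}
Let $\phi\in\cH$ be a root of level $p^jM$ with $\Theta(\phi)=E(w)$. If every $w_d$ lies in $\WW(R_1)\otimes\Q_p/\Z_p$, then every $w_d$ lies in~$\cM_j$.
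\end{prop}
\begin{proof}
We show that basic vectors from $\WW(R_1)$ suffice, by induction on the order of~$w$. If this is known for $pw$, the previous proof gives a unit~$v$ in the class of~$\phi^p$ that is built from such vectors. Dividing $\phi$ by $v^{1/p}$ reduces us to the case $pw=0$.

Let $\cS_j$ be the group of families $w$ in $\WW(R_1)\otimes p^{-1}\Z/\Z$ such that $E(w)=\Theta(\phi)$ for some class $\phi\in\cH$ fixed by $\Gamma_0(p^jM)$. We prove the assertion for all $w\in\cS_j$. Let $\Gamma'$ be the conjugate of $\Gamma_0(M)$ consisting of the matrices $\smat{a}{b/p}{pMc}{d}$.

\smallskip
\noindent{\em Claim 1: If $j\geq1$ and $Vw\in\cS_j$, then $w\in\cS_{j-1}$. If $Vw\in\cS_0$, then $w=0$.}

Let $\phi$ correspond to~$Vw$. Since $\Theta(\phi)$ is a series in~$q^p$, Lemma~\ref{lem:ubd} shows that $\tau\mapsto\tau+1/p$ fixes~$\phi$. So $\phi(\tau/p)$ is fixed by $\smat1101$ and by $\Gamma_0(p^{j-1}M)\cap\Gamma^0(p)$, which together generate $\Gamma_0(p^{j-1}M)$. If $Vw\in\cS_0$, it follows that $\phi$ is fixed by both $\Gamma_0(M)$ and~$\Gamma'$. These generate the group of matrices in ${\rm SL}_2(\Z[1/p])$ that are upper triangular modulo~$M$ \cite[Ch.~II, \S1.4]{Trees}. That group contains ${\rm diag}(p,1/p)$. Hence $Vw=V^3w$, and so $w=0$.

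\smallskip
\noindent{\em Claim 2: Every $w\in\cS_1$ lies in $V\cS_0$ modulo multiples of the $[\zeta]$ with $\zeta\in\mu_{h'}$.}

Since $FV=p$ and $F[\zeta]=[\zeta^p]$, we can subtract such multiples to arrange that $Fw=0$. By Lemma~\ref{lem:ubd}, the class $\prod_{a\bmod p}\phi(\tau+a/p)$ is then trivial. These translations represent $p$ of the $p+1$ cosets of $\Gamma_0(pM)$ in~$\Gamma'$. So the norm of~$\phi$ to~$\Gamma'$ is a single $\Gamma'$-translate of~$\phi$, and therefore $\Gamma'$ fixes~$\phi$.

In particular, $\Theta(\phi)$ is fixed by $q\mapsto\zeta_pq$. This says that the vector with ghost components $((\zeta_p^m-1)b_m,0,0,\dots)$ is integral for each $m$ prime to~$p$. Now $\exp(cq)$ is integral if and only if $\zeta_p-1$ divides~$c$. Thus every such $b_m$ is integral, so $w$ lies in the image of~$V$, and Claim~1 applies.

\smallskip
For $j\geq2$, we can subtract multiples of the $[\zeta]$ with $\zeta\in\mu_{ph'}$, which have depth at most~$2$, so as to move $w$ into the image of~$V$. The two claims thus reduce us to $j=0$. Iterating Claim~2, we then write $w_d=p^{-1}\sum_sV^s[c_s]$ with $c_s\in R_0/p$. The Hecke operator $T_p=F+V$ preserves~$\cS_0$, and it sends $(c_0,c_1,\dots)$ to $(\sigma_pc_0,c_0,c_1,\dots)$. If $\sigma_p^n=1$ on~$R_0$, then $T_p^nw-w$ lies in the image of~$V$, so it vanishes by Claim~1. Taking $n$ large gives $c_s=\sigma_p^{-s}c_0$ for all~$s$. Thus $w_d\in\cM_0$.
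\end{proof}

Lowering the level of a series in~$q^p$ goes back to Mazur~\cite[Lemma~II.5.9]{Maz}, and is iterated in~\cite{Ag}. The multiplicative form of this idea, used in Claim~1, is from~\cite{N+}.

Call an element of $\cM$ {\em almost unramified} if it is the sum of a finite vector and an element of $\WW(R_0)\otimes\Q_p/\Z_p$.

\begin{lem}\label{lem:descent}
Suppose $k\geq1$. A point $P\in A(K)[p^\infty]$ is of unit type if and only if $w(P)$ is almost unramified.
\end{lem}
\begin{proof}
Necessity follows from Proposition~\ref{prop:crit}. For the converse, note that $w_d=\pm w(P)$. The finite parts come from a unit of level $p^jM$ for some $j\geq k$. Dividing by this unit and applying Proposition~\ref{prop:tame}, we get $w(P)\in\cM_j$. So the class of $\phi_P$ contains a unit of level~$p^jM$. The Atkin--Lehner involution at~$p$ of that level takes this class to the class of $\phi_P(p^{j-k}\tau)^{\pm1}$. Hence $V^{j-k}w(P)\in\cM_j$.

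It remains to check that $Vw\in\cM_{n+1}$ implies $w\in\cM_n$ for $n\geq1$. Write $Vw=\sum c_\zeta[\zeta]+Vw'$, with $w'\in\cM_n$ and each $[\zeta]$ of depth at most $n+1$. The first ghost component gives $\sum c_\zeta\zeta=0$. So $\sum c_\zeta[\zeta]$ is a combination of left sides of~(\ref{eq:dist}) whose terms have depth at most $n+1$. The corresponding $[\zeta^p]$ have depth at most~$n$, and the check is complete.
\end{proof}

\section{Some results at the primes of bad reduction}\label{sec:local}

Let $\sum a_mq^m$ be the newform of~$A$. By~\cite{CLN}, we may normalize $\pi$ so that $\pi(\infty)=0$ and a N\'eron differential pulls back to $\sum a_mq^m\,dq/q$. Let $\epsilon_d$ be the sign of $W_d$ on~$A$. For $\ell\,\|\,N$, the reduction at~$\ell$ is split if and only if $\epsilon_\ell=-1$. We have
\begin{equation}\label{eq:Q}
\pi\circ W_\ell=\epsilon_\ell\,\pi+Q_\ell,\qquad\text{where } Q_\ell=\pi(W_\ell\infty)\in A(\Q)_\tor .
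\end{equation}

\begin{lem}\label{lem:pair}
Let $P\in A(K)[p^\infty]$, and let $\lambda$ lie over $\ell\mid M_1$. If $P$ and $Q_\ell$ have images $a$ and~$b$ in the geometric component group $\Z/n\Z$ at~$\lambda$, then $s_\lambda(P)=\pm ab/n$.
\end{lem}
\begin{proof}
We have $\phi_P^m=g\circ\pi$, where $g$ has divisor $m(P)-m(0)$. The Gauss valuation restricts to the valuation of the identity component of~$A$. By~(\ref{eq:Q}), its transform by~$W_\ell$ restricts to that of the component of~$Q_\ell$. In the Tate coordinate~$T$, the function $g$ is a constant times $T^{\pm ma/n}$ times the $m$-th power of a quotient of theta functions. The formula follows.
\end{proof}

From now on in this section, suppose that $p^2\mid N$. Choose a minimal equation over~$\Z_p$ whose coefficients are all divisible by~$p$, and put $t=-x/y$. This coordinate identifies the points of nonsingular reduction with the closed unit disc, and it reduces to an additive coordinate~$\bar t$. Let $\Z_p\langle t\rangle$ be the ring of series whose coefficients tend to zero. It contains $1/x$, which is congruent to $t^2$ modulo~$p$.

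Let $z$ be the formal logarithm. Since $[p](t)\in p\Z_p\langle t\rangle$ and $z=p^{-1}z\circ[p]$, we have $z\in\Z_p\langle t\rangle$ and $z\equiv p^{-1}[p](t)\bmod p$. The reduction $\bar z$ is an additive polynomial with derivative~$1$. Let $G$ be the group of torsion points of $A(\overline\Q_p)$ with nonsingular reduction. By Hensel's lemma, $G$ is an unramified subgroup of~$A[p]$, and $\bar t$ maps it bijectively onto the roots of~$\bar z$. If $p$ is odd, then $|G|\leq p$ by the Weil pairing. Finally, $z\circ\pi=\sum a_mq^m/m$, and $a_m=0$ when $p\mid m$.

\begin{lem}\label{lem:cusp}
We have $Q_\ell\in G$. Suppose further that $h$ is a power of~$p$, that $\ell\equiv1\bmod 2p$, and that $G$ contains a nonzero point of~$A(\Q)$.

(i) If $p=3$, then $Q_\ell\neq0$ if and only if $\ell\not\equiv1\bmod9$ and $\ell$ is the only prime of split multiplicative reduction.

(ii) If $p=2$ and $M=\ell$, then $|G|=2$, and $Q_\ell\neq0$ if and only if $\ell\equiv5\bmod8$.
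\end{lem}
\begin{proof}
By~$(*)$, both $\pi$ and $\pi\circ W_\ell$ have nonsingular reduction for the Gauss valuation at~$p$. So $Q_\ell\in G$ by~(\ref{eq:Q}).

Under the further hypotheses, apply~(\ref{eq:euler}) to a rational point of order~$p$. This gives
$$\bar z\circ\pi=\sum_{d\mid M}\epsilon_dS(q^d),\qquad\text{where } S=\sum_{p\nmid m}\ \sum_{a\mid m}a^{-1}q^m\in\F_p[[q]].$$
If $p=3$, we also have $\epsilon_\ell=-1$, because $(1-U_\ell)(1-\ell U_\ell)$ kills that point.

Let $\theta$ be the weight one form $1+2p\sum_m\sum_{a\mid m}\chi(a)q^m$, where $\chi$ is the odd character modulo $4$ if $p=2$ and modulo $3$ if $p=3$. The reduction $Y$ of $(\theta-1)/2p$ satisfies $Y-Y^p=S$. Put $\Phi=\prod_{d\mid M}\theta(d\tau)^{\epsilon_d}$ in case~(i) and $\Phi=\theta(\tau)/\theta(\ell\tau)$ in case~(ii). Then $\Phi$ is a function on~$X_0(N)$, and $\Phi\circ W_\ell=\ell^\kappa/\Phi$ with $\kappa=\prod_{\ell'\mid M/\ell}(1+\epsilon_{\ell'})$.

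If $|G|=p$, then $\bar z=\bar t-\bar t^{\,p}$, and so $\bar t\circ\pi$ is the reduction of $(\Phi-1)/2p$. Composing with $W_\ell$ and using~(\ref{eq:Q}), we get $\bar t(Q_\ell)=(\ell^\kappa-1)/2p$ in~$\F_p$. This gives both criteria.

It remains to exclude $|G|=4$ in case~(ii). There $\bar z=\bar t+\bar t^{\,4}$, so $\bar t\circ\pi$ would be the reduction of $(\sqrt\Phi-1)/2$, where $\sqrt\Phi=\vartheta(\tau)/\vartheta(\ell\tau)$. The function $\sqrt\Phi$ has character $(\frac{\cdot}{\ell})$. By~$(*)$, an element of $\Gamma_0(N)$ that changes its sign would add $1$ to $\bar t\circ\pi$, which is absurd.
\end{proof}

\begin{prop}\label{prop:two}
Let $p=2$ and $k\geq4$. In cases (iii), (iv) and~(v) of Theorem~\ref{thm:main}, the points of unit type in $A(K)[2^\infty]$ form the subgroup stated there, which has index~$2$. Otherwise, all points of $A(K)[2^\infty]$ are of unit type.
\end{prop}
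\begin{proof}
Let $\cO$ be the ring of integers of the completed maximal unramified extension $L_0$ of~$\Q_2$, and let $\sigma$ be its Frobenius. Put $L=L_0(\zeta)$, where $\zeta$ has order $2^e$ and $e=\lfloor k/2\rfloor$. By the uniqueness of expansions, the condition of Lemma~\ref{lem:descent} can be tested after each embedding $K\to L$. It holds for $P\in G$, since such points are unramified. So let $P$ have singular reduction and order~$n$. Then $x(P)$ lies in the maximal ideal of~$\cO_L$.

\smallskip
\noindent{\em Step 1: a formula for $w(P)$.}
Let $g$ be a function on~$A$ with divisor $n(P)-n(0)$, scaled so that $\gamma(z)=z\,g^{1/n}$ has constant term~$1$. Then $\gamma^n\in\cO_L[[z]]^\times$. By the theorem of the square, $\gamma(z_1+z_2)/\gamma(z_1)\gamma(z_2)$ lies in the fraction field of $\cO_L[[z_1,z_2]]$, so it is integral by normality. Hence $\Theta(\phi_P)$ is the class of $\prod_{m\ {\rm odd}}\gamma(a_mq^m/m)$, and $w(P)=\pr_1(\gamma)$.

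Next, $\gamma(z)\gamma(-z)=z^2x\cdot(1-x(P)/x)$, and $z^2x\in\Z_2[[z]]$. The vector $\pr_1(\gamma)-\frac12\pr_1(\gamma(z)\gamma(-z))$ has ghost components $(*,0,0,\dots)$. It is therefore a combination of the $[\zeta^a]-[-\zeta^a]$, and so it is finite. Thus, modulo almost unramified vectors,
$$w(P)=\tfrac12\,\pr_1(1-x(P)/x).$$

To expand this, we use the logarithm of Dwork and Coleman (see~\cite{Col}). Let $\Lambda=\cO[Z]/(Z^{2^e}-1)$, mapped onto $\cO_L$ by $Z\mapsto\zeta$. By Hensel's lemma, $\Lambda\langle t\rangle$ has a $\sigma$-linear lift of Frobenius $\varphi$ with $\varphi(Z)=Z^2$ and $\varphi(z)=z^2$. Lift $x(P)$ to $\tilde x\in\Lambda$, and put
$$\Psi=1-\tilde x/x,\qquad H=\tfrac12\log(\Psi^2/\varphi\Psi)=\sum_m H_mz^m\in\Lambda\langle t\rangle.$$
For $c\in\Lambda$, let $[c]\in\WW(\cO_L)$ be the vector whose ghost components are the images of $c,\varphi c,\varphi^2c,\dots$. From $\log\Psi=\sum_j2^{-j}\varphi^jH$ we get
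\begin{equation}\label{eq:H}
w(P)=\tfrac12\sum_{s\geq0}V^s[H_{2^s}]
\end{equation}
modulo almost unramified vectors. Only $H\bmod2$ matters here, and this is a polynomial in~$t$.

Complete the square to write $A$ as $y^2=x^3+\alpha_2x^2+\alpha_4x+\alpha_6$. Then $\alpha_4$ is even, and the nonzero points of~$G$ correspond to the unit roots of the cubic. Recall that $k=\ord_2\Delta$ if and only if the reduction has type~II.

If $G=0$, then $\bar z=\bar t$, so the sum~(\ref{eq:H}) is finite and $P$ is of unit type. None of (iii)--(v) holds in this case: type~II would make the cubic Eisenstein, so that $A(K)[2]=0$.

If $|G|=4$, then $\alpha_6$ is odd and $k=\ord_2\Delta=4$. If $|G|=2$, then $\alpha_2$ is odd and $\alpha_6$ is even. For $\ord_2\alpha_6=1$ the type is~II, and $k=\ord_2\Delta\in\{6,7\}$. For $4\mid\alpha_6$, either the type is~III and $\ord_2\Delta=6$, or $\ord_2c_4=4$ and $\ord_2\Delta\geq8$. In both of these cases $k\leq5$, by the tables of~\cite{Pap}. So when $G\neq0$, we need only consider $e=2$ and $e=3$.

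\smallskip
\noindent{\em Step 2: the case $e=2$.}
Take $\tilde x$ linear in~$Z$, so that $\tilde x\equiv\beta(1+Z)\bmod2$ with $\beta\in\overline\F_2$. For $c\in\Lambda/2$, let $\nu(c)$ be the sum of the coefficients of $Z$ and~$Z^3$. By~(\ref{eq:dist}), the vector~(\ref{eq:H}) is almost unramified if and only if $\nu(H_{2^s})=0$ for all large~$s$.

We have $H\equiv\omega+\omega^2\bmod 2$, where $\omega=(\Psi^2-\varphi\Psi)/2\varphi\Psi$. Modulo~$2$, both $\omega^2$ and $\varphi\Psi$ involve only even powers of~$Z$. It follows that $\nu(H)=\beta t^2+\beta^2t^4$. This is additive, so its expansion in~$z$ has only terms~$z^{2^s}$. There are finitely many of them exactly when $\nu(H)$ is a polynomial in~$\bar z$, that is, when it vanishes on~$G$. So our condition is $\beta\in\F_2$ if $|G|=2$, and $\beta=0$ if $|G|=4$.

Write $P=(x,y)$, and note that odd $2$-adic integers are squares in~$L$. Suppose $|G|=2$ and $\beta\neq0$. Since $4\mid\alpha_6$, the square $y^2/\alpha_2x^2$ is congruent to $1+x+\alpha_4/x$ modulo~$2$. Squares modulo~$2$ lie in $\cO/2$, so $\beta^2=\alpha_4/2\in\F_2$. Thus the condition always holds.

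Suppose $|G|=4$, and put $\rho=\alpha_2+\alpha_4/2\in\F_2$. The square $y^2/\alpha_6(1+\alpha_2x)^2$ is congruent to $1+x(x^2+\alpha_4-2\alpha_2)$ modulo~$4$. An element $1+(1+i)^3u$ with $u$ a unit is not a square, so $\beta(\beta^2+\rho)=0$. By the duplication formula, $x(2P)$ reduces to $(\beta^2+\rho)^2$. If $\rho=0$, then all the points $2^jP$ would have singular reduction, which is impossible. So $\rho=1$, and $\beta=0$ if and only if $2P\in G=A[2]$. Thus $P$ is of unit type if and only if $4P=0$. The equation stays minimal over~$L$, so $A(K)[2^\infty]/A[2]$ embeds in a component group of order at most~$4$. Hence $A(K)[4]$ has index at most~$2$. This gives case~(iii).

\smallskip
\noindent{\em Step 3: the case $e=3$.}
Here $G=\{0,Q\}$ and $\bar z=\bar t+\bar t^{\,2}$, so $\bar t=\sum_j\bar z^{2^j}$. Write $H\equiv f_0(z)+f_1(z)t\bmod2$ with polynomials $f_0,f_1$. Since $H$ vanishes at the origin, we get $H_{2^s}\equiv f_1(0)\equiv H(Q)$ for large~$s$.

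Let $H(Q)=\sum_{j=0}^7c_jZ^j$. Rewrite~(\ref{eq:H}) by means of~(\ref{eq:dist}). For large~$s$, the coefficients of $[\zeta]$, $[\zeta^2]$ and $[\zeta^3]$ under $\frac12V^s$ become
$$d_1=c_1-c_5,\qquad d_2=c_2-c_6+\sigma(c_5-c_7),\qquad d_3=c_3-c_7.$$
So our condition is that $d_1,d_2,d_3$ are all even. On the other hand, $\log\Psi=H+\frac12\varphi H+\frac14\varphi^2\log\Psi$. Evaluating at~$Q$, and putting $\xi(P)=x(P)-x(Q)$, we obtain
$$\log\xi(P)\equiv d_1\zeta+\big(d_2+\tfrac12\sigma(d_1-d_3)\big)\zeta^2+d_3\zeta^3\pmod{L_0}.$$
We draw two conclusions.

(a) The condition holds if $\log\xi(P)\in L_0+2\cO i$.

(b) The condition fails if $\xi(P)\in(1+u\sqrt2)\,\cO[i]^\times$ with $u\in\cO[i]^\times$. Indeed, $d_1\zeta+d_3\zeta^3$ is then ${\rm artanh}(u\sqrt2)$, which is not divisible by~$2$. Such a $\xi(P)$ is not a square in~$L$, because the coordinates $d_j$ of the logarithm of any unit are integral, by the same calculation.

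Let $P_1,P_2$ be the other two points of order~$2$. They are exchanged by inertia, so $A(\Q)[2]=G$ whenever $A[2]\subseteq A(K)$.

If $k=7$, then $\xi(P_1)$ and $\xi(P_2)$ are as in~(b). They are not squares, so $A(L)[2^\infty]=A[2]$. This gives case~(v).

If $k=6$, then $\xi(P_1),\xi(P_2)=a\pm ui$, where $a\in2\Z_2$ and $u\in\cO$ satisfies $u^2\in1+4\Z_2$. So (a) applies to $P_1$ and~$P_2$. An element of $L_0(i)$ is a square in~$L$ only if it is a square or $i$ times a square in~$L_0(i)$. If $2P=Q$, then $\xi(P)=\pm\sqrt{a^2+u^2}\in1+2\cO$, and (a) applies. Here $x(P)-x(P_1)$ is a uniformizer of~$L_0(i)$, so $P\notin2A(L)$. If $2P=P_1$, then $\xi(P)=\xi(P_1)(1+u'\sqrt2)$, where $u'^2=ui/\xi(P_1)\equiv1\bmod2$. This forces $u'\in\cO[i]^\times$. So (b) applies, and again $P\notin2A(L)$. The same holds if $2P=P_2$. Thus $A(L)[2^\infty]\subseteq A[4]$, and $P$ is of unit type if and only if $2P\in G$. A point with $2P\notin G$ generates $A[4]$ together with its conjugates. This gives case~(iv).
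\end{proof}

\section{Proofs of the main results}\label{sec:proof}

If $h=1$, both theorems follow from~\cite[Thm.~1.1]{N+}. In proving them, we therefore assume that $h>1$.

\begin{proof}[Proof of Theorem~\ref{thm:new}]
If $\Q(P)$ is at most tamely ramified at~$p$, then $P$ is of unit type by Lemma~\ref{lem:hecke} and Propositions~\ref{prop:tame} and~\ref{prop:crit}. Now apply Proposition~\ref{prop:char}. When $p=2$ and $h$ is a power of~$2$, the point $P$ is rational, so $s_\lambda(P)=s_{\bar\lambda}(P)$. This proves the second assertion, and also the first one when $k\leq1$.

If $k\geq2$, then $U_pP=0$, so $Fw_d=0$. Thus $pw_d=pw_d-VFw_d$ is represented by a vector with ghost components $(*,0,0,\dots)$. Such a vector is a combination of the $[\zeta\zeta_p]-[\zeta]$ with $\zeta\in\mu_h$, so it lies in~$\cM_k$. Hence $pP$ is of unit type. By Lemma~\ref{lem:s}(iv), $s_\lambda(pP)=0$ for all~$\lambda$, and so $pP\in C$.
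\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We treat each group $T=A(K)[p^\infty]$ separately.

Suppose first that $p$ is odd. The eigenspaces $T^\pm$ of complex conjugation are cyclic and Galois stable. So the isogeny class contains a cyclic isogeny of degree~$|T|$.

We shall need the curves whose $3$-torsion is $\Z/3\Z\oplus\mu_3$. Their discriminants are cubes, so they have the form
\begin{equation}\label{eq:hesse}
y^2+3mxy+(m^3-n^3)y=x^3,\qquad(m,n)=1,\quad m>n.
\end{equation}
This equation has discriminant $27n^3(m^3-n^3)^3$ and $c_4=9m(m^3+8n^3)$. At~$3$ there are three possibilities.
\begin{itemize}
\item If $3\nmid m-n$, then the equation is minimal, the reduction is additive, and $(0,0)$ is nonsingular. Either the discriminant has valuation~$3$, or $\ord_3j\leq0$.
\item If $3\,\|\,m-n$, then the type is ${\rm IV}^*$, the discriminant has valuation~$9$, and $(0,0)$ is singular.
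\item If $9\mid m-n$, then the curve is semistable at~$3$.
\end{itemize}
In every case the conductor exponent at~$3$ is at most~$3$. If $9$ divides~$|T|$, then $A$ is isogenous to a quadratic twist of such a curve, and so $81\nmid N$. Since $k\leq2$ for $p\geq5$, it follows that $T$ is always at most tamely ramified at~$p$. Thus all its points are of unit type.

Assume that $T\not\subseteq C$. By Proposition~\ref{prop:char}, $h$ is a power of~$p$, and $s_\lambda(P)\neq0$ for some $P\in T^-$ and some $\lambda$ over a prime $\ell\equiv1\bmod2p$. By Lemma~\ref{lem:s}(iv), no prime other than $\ell$ is split multiplicative. By Lemmas~\ref{lem:pair} and~\ref{lem:cusp}, $Q_\ell$ is a rational point of order~$p$ in~$G$. So $p\leq7$ by~\cite{Maz}.

A curve with a rational point of order~$7$ has split multiplicative reduction at~$2$, so $p\neq7$. A curve with a rational point of order~$5$ has an integral Tate normal form of discriminant $a^5b^5(a^2-11ab-b^2)$, with split multiplicative reduction at each prime dividing~$ab$. In our situation $a,b\equiv\pm1\bmod5$, so the reduction at~$5$ would be good. Thus $p=3$.

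Now $T=A[3]$, because a curve with a multiplicative prime has no cyclic isogeny of degree~$27$ over~$\Q$. So $A$ has the form~(\ref{eq:hesse}), with $Q_\ell=\pm(0,0)$ and $3\nmid m-n$. The primes dividing $m^3-n^3$ are split multiplicative, so $m^3-n^3=\ell^v$. Here $v\geq1$, since $Q_\ell$ has singular reduction at~$\ell$ by Lemma~\ref{lem:pair}. The factors $m-n$ and $m^2+mn+n^2$ are coprime, which forces $m=n+1$.

Consider, then, any optimal curve~(\ref{eq:hesse}) with $m=n+1$ and $3n^2+3n+1=\ell^v$. Necessarily $\ell\equiv1\bmod6$, $h$ is a power of~$3$, and $T=A[3]$. The nonzero points of $T^-=\mu_3$ have $x=-\ell^v$. So they, as well as $(0,0)$, have order~$3$ in the component group $\Z/3v\Z$ at~$\ell$. By Lemma~\ref{lem:pair}, $s_\lambda(T^-)\neq0$ if and only if $3\nmid v$ and $Q_\ell\neq0$. At a prime $\ell'\neq3$ dividing~$n$, the reduction is multiplicative and $(0,0)$ is nonsingular, so $\ell'$ is split if and only if $\ell'\equiv1\bmod3$. By Lemma~\ref{lem:cusp}(i), we conclude that $s_\lambda(T^-)\neq0$ if and only if $\ell^v\not\equiv1\bmod9$ and $n$ has no prime factor that is $1\bmod3$. The first condition says that $n\equiv1\bmod3$. By Proposition~\ref{prop:char}, we then have $T\cap C=T^+$. This is case~(i).

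\smallskip
Now let $p=2$. By Theorem~\ref{thm:new}, we may assume that $16\mid N$. In view of Proposition~\ref{prop:two}, we must decide when a point $P\in T$ of unit type lies outside~$C$. Suppose that it does. Then $h$ is a power of~$2$, and $s_\lambda(P)\neq s_{\bar\lambda}(P)$ for some $\lambda$ over a prime $\ell\equiv1\bmod4$.

We first show that $M=\ell$. The vector $w(P)\in\cM_k$ is a finite vector plus $c\{1\}$ for some $c\in\Q_2/\Z_2$. Since $Fw(P)=0$ and $F\{1\}=[1]+2\{1\}$, we have $2c=0$. So the unit in the class of~$\phi_P$ given by Proposition~\ref{prop:crit} can be taken of the form $u=\eta^j\prod_{d\mid M}v(d\tau)^{\epsilon_d}$, where $v$ has $2$-power level and weight in~$\frac14\Z$. If $M\neq\ell$, then $\prod_{d\mid M/\ell}v(d\tau)^{\epsilon_d}$ has weight in~$\frac12\Z$, so $2s_\lambda(u)=0$ by Lemma~\ref{lem:s}(ii). Also $2s_\lambda(P)=0$ by Lemma~\ref{lem:s}(iv). By Lemma~\ref{lem:cong}, $\chi_P/\chi_u$ is the character of an eta quotient times a Dirichlet character~$\psi$. Then $s_\lambda(P)-s_{\bar\lambda}(P)=2s_\lambda(\psi)=0$, a contradiction.

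By Lemmas~\ref{lem:pair} and~\ref{lem:cusp}(ii), we now have $\ell\equiv5\bmod8$ and $G=\{0,Q_\ell\}$, and $Q_\ell$ has singular reduction at~$\ell$. So $A$ has a minimal equation $y^2=x(x^2+2ax+b)$ with $Q_\ell=(0,0)$, in which $b=\pm\ell^v$ and $a^2-b$ is a power of~$2$ up to sign. Since $\pm2$ is not a square modulo~$\ell$, we have $a^2-b=\pm c^2$ with $c$ a power of~$2$. Note that $\ell^j-1$ is a power of~$2$ only if $\ell^j=5$. There are three possibilities.
\begin{itemize}
\item If $b=a^2-c^2$, then one of $a\pm c$ is $\pm1$. So $\ell^v=2c+1$, and $(a,b)=(\pm3,5)$.
\item If $b=a^2+c^2$ with $v$ even, then $\ell^{v/2}=c^2/4+1$, and $(a,b)=(\pm3,25)$.
\item If $b=a^2+c^2$ with $v$ odd, then $b\equiv5\bmod8$, and so $c\in\{1,2\}$.
\end{itemize}
The four curves of the first two kinds lie in the classes 40A and 80A of~\cite{Cre}. The only optimal one with $16\mid N$ is $y^2=x(x+1)(x+5)$. Thus we are in case~(ii).

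Conversely, in case~(ii) we have $Q_\ell=(0,0)$ by Lemma~\ref{lem:cusp}(ii). Lemma~\ref{lem:pair} then gives $s_\lambda(P)=\frac12\ord_\lambda x(P)$ for $P\neq0,Q_\ell$, and $s_\lambda(Q_\ell)=\frac12$ for all~$\lambda$. Take $P=(-a+ci,0)$, or the point $(-1+2i,2-4i)$ of order~$4$ on $y^2=x(x+1)(x+5)$. Exactly one of $s_\lambda(P)$ and $s_{\bar\lambda}(P)$ is nonzero. So $P$ and $Q_\ell$ are independent modulo~$2T$, and hence they generate~$T$. In particular, $A[4]\not\subseteq T$. Since $\ord_2\Delta\in\{6,8\}$, none of (iii)--(v) holds. All points of~$T$ are therefore of unit type, and $T\cap C=\langle Q_\ell,2P\rangle=A(\Q)[2]$ has index~$2$. Finally, $4\nmid N$ in case~(i), so that case excludes the others.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:primes}]
By Theorem~\ref{thm:main}, the orders of $A\cap C$ and $A(K)_\tor$ have the same prime factors. If $A(K)[r]\neq0$, then $A[r]$ either has a stable line or has abelian image. So it is not absolutely irreducible, and neither is~$A'[r]$.

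Conversely, suppose that the semisimplification of $A'[r]\otimes\overline\F_r$ is a sum of two characters. Away from~$r$ they have the same conductor, and the square of that conductor divides~$N$. So each of them factors through ${\rm Gal}(K/\Q)$, provided that either $r\mid h$ or the character is unramified at~$r$. If $r=2$, the characters have odd order and are unramified at~$2$, so $A(K)[2]\neq0$. If $r$ is odd, then $A[r]$ has a stable line, because complex conjugation has distinct eigenvalues. This settles the case $r\mid h$.

Finally, let $r$ be odd with $r^2\nmid N$, and let $A_1$ be the $X_1(N)$-optimal curve. By~\cite{CLN}, a stable line in $A_1[r]$ is the kernel of an \'etale isogeny. It therefore meets the formal group at~$r$ trivially. As the reduction is semistable, the line is unramified at~$r$, and so it lies in~$A_1(K)$. If the natural isogeny $A_1\to A$ has degree prime to~$r$, we are done. Otherwise, $A_1$ has a rational point of order~$r$, since the kernel of this isogeny consists of the images of the rational cusps $\langle d\rangle\infty$. By~\cite[Thm.~1.2]{Dum}, if $r^2\nmid N$ and some curve in the class has a rational point of order~$r$, then so does~$A$. Thus $A(K)[r]\neq0$ in this case as well.
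\end{proof}

\end{document}
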